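\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lic}{\operatorname{\mathcal{L}i}}
\newcommand{\Tic}{\operatorname{\mathcal{L}i}^t}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short non-motivic proof of the symmetry theorem for multiple $t$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, multiple $t$-values, stuffle regularization, multitangent functions, generating series}

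\begin{abstract}
Charlton and Hoffman proved that reversing the index of a regularized multiple $t$-value of weight $n\ge3$ multiplies it by $(-1)^{n-1}$, modulo products. Their proof combines a generating series identity with a motivic theorem of Murakami. We give a short, self-contained proof. The identity follows, for all signs and with its regularization, from one telescoping matrix product and Liouville's theorem. Murakami's theorem is replaced by two recurrences and an odd determinant, so that no motives are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=(n_1,\dots,n_m)$ be a composition, of weight $|I|=n_1+\dots+n_m$ and depth $m$. For $n_m>1$, the associated multiple zeta value (MZV) and multiple $t$-value (M$t$V) are
\[
\zeta(I)=\sum_{0<k_1<\dots<k_m}\ \prod_{i=1}^m\frac1{k_i^{n_i}},
\qquad
t(I)=\sum_{0<k_1<\dots<k_m}\ \prod_{i=1}^m\frac1{(2k_i-1)^{n_i}}.
\]
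Both obey the stuffle product; for instance $t(2)t(3)=t(2,3)+t(3,2)+t(5)$. Every composition is uniquely a stuffle polynomial in $(1)$ with convergent coefficients. Hence $\zeta$ and $t$ extend uniquely to stuffle homomorphisms on all compositions with
\[
\zeta(1)=0,\qquad t(1)=\log2.
\]
These extensions are written $\operatorname{reg}^*_{T=0}\zeta$ and $\operatorname{reg}^*_{T=\log2}t$ in \cite{CH}; we omit the prefix.
\medskip

Our aim is a simple proof of the following theorem of Charlton and Hoffman.

\begin{Thm}[Symmetry Theorem, {\cite[Theorem 1.1]{CH}}]\label{thm:sym}
Let $I$ be a composition of $n\ge3$, with reverse $\bar I$. Then $t(I)+(-1)^nt(\bar I)$ is a $\Q$-linear combination of products $t(I')t(I'')$, where $I',I''$ are non-empty and $|I'|+|I''|=n$.
\end{Thm}

We also prove its stronger form \cite[Theorem 2.21]{CH}, a generating series identity for arbitrary signs on the unit circle (Theorem~\ref{thm:gs} below). The products in that identity contain MZV's, so Theorem~\ref{thm:sym} requires a second ingredient.

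\begin{Thm}[MZV's via M$t$V's]\label{thm:span}
Every MZV of weight $n$ is a $\Q$-linear combination of values $t(I)$ with $|I|=n$ and all parts of $I$ at least $2$.
\end{Thm}

In \cite{CH} this is taken from Murakami \cite{Mu}, who shows that the parts $2$ and $3$ suffice, using mixed Tate motives and Brown's work \cite{Br}. Xu \cite[\S2]{Xu} records Charlton's surprise that the Symmetry Theorem should need such machinery. We show that it does not. Beyond basic analysis, we assume only the stuffle product, the iterated integral for MZV's, and Euler's evaluation of $\zeta(2k)$.
\medskip

Charlton and Hoffman obtain the generating series identity by truncating a variant of Goncharov's bilateral series \cite[\S2.6]{Go}, expanding in partial fractions, and estimating tails. They then reach the divergent values by perturbing the signs, in three separate cases. When all signs are $1$, the identity amounts to Bouillot's reduction of multitangent functions \cite{Bo}, evaluated at a half-integer. Li \cite{Li} has reproved that reduction by truncation and partial fractions, fixing its constant term by the limits at $\pm\ii\infty$, as we shall. Xu \cite{Xu} treats roots of unity by contour integration, for convergent values only. Our simplification is the telescoping formula \eqref{eq:tele}. It gives convergence, regularization and the limits at $\pm\ii\infty$ together, for all signs and without cases.

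For Theorem~\ref{thm:span} we combine two facts. The first, due to Hirose, Maesaka, Seki and Watanabe \cite{HMSW}, is that indices without $1$'s span the MZV's over $\Z$. The second is a congruence modulo $2$ between M$t$V's and MZV's, which can be read off from the descent formula of Charlton, Hoffman and Sato \cite{CHS}. We have not seen these facts combined before, and we give a short direct proof of each. Inverting a matrix by working modulo $2$ is a familiar step in this subject; see \cite{Br,Mu,Hi}.

\medskip
\paragraph{\bf Outline.} Section~\ref{sec:gs} proves the generating series identity. Section~\ref{sec:span}, which is independent of it up to the last proof, establishes Theorem~\ref{thm:span} and then deduces Theorem~\ref{thm:sym}.

\section{Generating series form of the Symmetry Theorem}\label{sec:gs}

\subsection{Signs and regularization}

For a word $w=\binom{\eps_1,\dots,\eps_m}{n_1,\dots,n_m}$ with signs $|\eps_i|=1$, put
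\[
\zeta_M(w)=\sum_{0<k_1<\dots<k_m\le M}\ \prod_{i=1}^m\frac{\eps_i^{k_i}}{k_i^{n_i}},
\qquad
t_M(w)=\sum_{0<k_1<\dots<k_m\le M}\ \prod_{i=1}^m\frac{\eps_i^{k_i}}{(2k_i-1)^{n_i}}.
\]
These sums obey the stuffle product, in which merged signs are multiplied. They converge as $M\to\infty$ unless $w$ ends in $\binom11$. As before, the limits extend uniquely to stuffle homomorphisms $\zeta$ and $t$ with $\zeta\binom11=0$ and $t\binom11=\log2$.

\begin{Def}[Generating series]
Let
\[
\Lic(\eps_1,\dots,\eps_m\mid y_1,\dots,y_m)=\sum_{n_1,\dots,n_m\ge1}\zeta\binom{\eps_1,\dots,\eps_m}{n_1,\dots,n_m}y_1^{n_1-1}\cdots y_m^{n_m-1},
\]
and let $\Tic$ be the same series with $t$ in place of $\zeta$. Both equal $1$ in depth $0$. Put
\[
B^t(\eps\mid y)=\Tic(\eps\mid y)-\eps\Tic(\bar\eps\mid-y).
\]
\end{Def}

With $\eps_i=e^{2\pi\ii\phi_i}$, these are the series $\Lic_{T=0}$, $\Tic_{T=\log2}$ and $B^t_{T=\log2}$ of \cite{CH}.

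\subsection{Asymptotics of a matrix product}

Fix $m\ge1$ and signs $\eps_1,\dots,\eps_m$, and let $x_1,\dots,x_m$ be complex numbers with $|x_i|<\frac14$. We use matrices with rows and columns indexed by $0,\dots,m$. Let $E_i$ be the matrix unit in position $(i-1,i)$, and set
\[
A_k(s)=1+\sum_{i=1}^m\frac{\eps_i^k}{k+s-x_i}E_i,
\qquad
P_{p,q}(s)=A_p(s)A_{p+1}(s)\cdots A_q(s),
\qquad
N=\sum_{i:\,\eps_i=1}E_i.
\]
For $i\le j$ we have
\begin{equation}\label{eq:entry}
P_{p,q}(s)_{i,j}=\sum_{p\le k_{i+1}<\dots<k_j\le q}\ \prod_{l=i+1}^j\frac{\eps_l^{k_l}}{k_l+s-x_l}.
\end{equation}
Write $u^N=\exp(N\log u)$, with $-\pi<\arg u\le\pi$. Since $N$ is nilpotent, this is a polynomial in $\log u$. Finally put $\lambda=\log M+\gamma$, where $\gamma$ is Euler's constant.

\begin{Lem}[Asymptotics]\label{lem:asym}
There are matrices $L(s)$ and $R(s)$, meromorphic in $s$, such that
\begin{equation}\label{eq:LR}
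e^{\lambda N}P_{-M,-1}(s)=L(s)+O(M^{-1/2}),
\qquad
P_{1,M}(s)e^{-\lambda N}=R(s)+O(M^{-1/2})
\end{equation}
as $M\to\infty$, locally uniformly in $(s,x_1,\dots,x_m)$ away from the poles of the respective factors. The function $f(s)=\bigl(L(s)A_0(s)R(s)\bigr)_{0,m}$ satisfies
\begin{equation}\label{eq:f}
f(s+1)=\frac{f(s)}{\eps_1\cdots\eps_m},
\qquad
\lim_{\Im s\to\pm\infty}f(s)=\bigl(e^{\mp\pi\ii N}\bigr)_{0,m},
\end{equation}
the limits being uniform in $\Re s$.
\end{Lem}

\begin{proof}
We absorb the terms of order $1/k$ by a change of gauge, as is usual for linear difference equations. The nilpotent matrices
\[
D_k=\sum_{i:\,\eps_i\ne1}\frac{\eps_i^k}{\eps_i-1}E_i
\]
are bounded in $k$, and $N+D_{k+1}-D_k=\sum_i\eps_i^kE_i$. Write $u=k+s$ and $G_k=u^N(1+D_k/u)$. For $|u|\ge2$,
\[
G_k^{-1}G_{k+1}=\Bigl(1+\frac{D_k}u\Bigr)^{-1}\Bigl(1+\frac1u\Bigr)^N\Bigl(1+\frac{D_{k+1}}{u+1}\Bigr)=A_k+O(|u|^{-2}),
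\]
with a constant depending only on the signs. The matrices $G_k$ and $G_{k+1}^{-1}$ are $O(\log^m|u|)$. Therefore, provided $|k+s|\ge2$ for $p\le k\le q$,
\begin{equation}\label{eq:tele}
P_{p,q}=G_p^{-1}\,Q_p\cdots Q_q\,G_{q+1},
\qquad
Q_k\coloneqq G_kA_kG_{k+1}^{-1}=1+O(|k+s|^{-3/2}).
\end{equation}
For bounded $s$ we also have
\[
G_{M+1}M^{-N}=1+O(M^{-1/2}),
\qquad
M^NG_{-M}^{-1}=e^{\mp\pi\ii N}+O(M^{-1/2}),
\]
with the upper sign when $\Im s\ge0$. The product of the $Q_k$ converges absolutely, with tails $1+O(M^{-1/2})$. After setting aside finitely many rational factors $A_k$, we obtain \eqref{eq:LR}, and hence also meromorphy.

For $|\Im s|\ge2$, formula \eqref{eq:tele} applies to the whole of $P_{-M,M}$, and gives
\[
LA_0R=e^{(\gamma\mp\pi\ii)N}\Bigl(\prod_{k\in\Z}Q_k\Bigr)e^{-\gamma N}.
\]
As $\sum_k|k+s|^{-3/2}=O(|\Im s|^{-1/2})$, the limits in \eqref{eq:f} follow.

Lastly, $A_k(s+1)=\Delta A_{k+1}(s)\Delta^{-1}$, where $\Delta=\operatorname{diag}(1,\eps_1,\eps_1\eps_2,\dots,\eps_1\cdots\eps_m)$ commutes with $N$. Replacing $M$ by $M\pm1$ changes $\lambda$ by $O(1/M)$. So $s\mapsto s+1$ conjugates $LA_0R$ by $\Delta$, which gives the first formula in \eqref{eq:f}.
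\end{proof}

\subsection{The regularized identity}

From now on put $y_i=2x_i$ and $y_{i,j}=y_i-y_j$.

\begin{Lem}[Entries of $L$ and $R$]\label{lem:entries}
We have
\begin{align*}
R(-\tfrac12)_{j,m}&=2^{m-j}\Tic(\eps_{j+1},\dots,\eps_m\mid y_{j+1},\dots,y_m),\\
(LA_0)(-\tfrac12)_{0,j}&=(-2)^j\eps_1\cdots\eps_j\Tic(\bar\eps_j,\dots,\bar\eps_1\mid-y_j,\dots,-y_1),\\
R(x_j)_{j,m}&=\Lic(\eps_{j+1},\dots,\eps_m\mid\tfrac12y_{j+1,j},\dots,\tfrac12y_{m,j}),\\
L(x_j)_{0,j-1}&=(-1)^{j-1}\Lic(\bar\eps_{j-1},\dots,\bar\eps_1\mid\tfrac12y_{j,j-1},\dots,\tfrac12y_{j,1}),
\end{align*}
where $0\le j\le m$ in the first two formulas and $1\le j\le m$ in the last two.
\end{Lem}

\begin{proof}
By \eqref{eq:LR},
\begin{equation}\label{eq:poly}
P_{1,M}=R\,e^{\lambda N}+O(M^{-1/3}),
\qquad
P_{-M,-1}=e^{-\lambda N}L+O(M^{-1/3}).
\end{equation}
By Cauchy's formula, these estimates also hold for Taylor coefficients in the $x_i$. Taking $s=0$ or $s=-\frac12$ in the first, we see that each $\zeta_M(w)$ or $t_M(w)$ equals $p_w(\lambda)+O(M^{-1/3})$ for a polynomial $p_w$.

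We now argue as in \cite{IKZ}. The polynomial $p_w$ is unique, so $w\mapsto p_w$ is a stuffle homomorphism. For a convergent word it is the constant value of the series. For $w=\binom11$ it is $\lambda$ in the case of $\zeta$, and $\frac12\lambda+\log2$ in the case of $t$. Thus $p_w(0)$ is always the regularized value.

Setting $\lambda=0$ in the main terms of \eqref{eq:poly} leaves $R$ and $L$. So the four entries are obtained from the corresponding sums \eqref{eq:entry} by expanding in the $x_i$ and regularizing each coefficient. This gives the first and third formulas directly. For the second and fourth, substitute $k=1-k'$ and $k=-k'$ respectively, which reverses the order of summation, and use
\[
\frac{\eps_i^{1-k'}}{1-k'-\frac12-x_i}=-2\eps_i\,\frac{\bar\eps_i^{\,k'}}{2k'-1+y_i},
\qquad
\frac{\eps_i^{-k'}}{-k'+x_j-x_i}=-\frac{\bar\eps_i^{\,k'}}{k'-\frac12y_{j,i}}.
\]
In the second formula the cutoff becomes $M+1$, which changes $\lambda$ only by $O(1/M)$.
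\end{proof}

\begin{Thm}[Symmetry Theorem, generating series form]\label{thm:gs}
For all $m\ge1$ and all signs $\eps_1,\dots,\eps_m$, with product $\eps$,
\begin{align*}
&\sum_{j=0}^m(-1)^j\eps_1\cdots\eps_j\,
\Tic(\bar\eps_j,\dots,\bar\eps_1\mid-y_j,\dots,-y_1)
\Tic(\eps_{j+1},\dots,\eps_m\mid y_{j+1},\dots,y_m)\\
&\quad-\frac1{2^{m-1}}\sum_{j=1}^m(-1)^{j-1}
\begin{aligned}[t]
&\Lic(\bar\eps_{j-1},\dots,\bar\eps_1\mid\tfrac12y_{j,j-1},\dots,\tfrac12y_{j,1})\,B^t(\eps\mid y_j)\\
&\cdot\Lic(\eps_{j+1},\dots,\eps_m\mid\tfrac12y_{j+1,j},\dots,\tfrac12y_{m,j})
\end{aligned}\\
&=\begin{cases}
\dfrac1{m!}\Bigl(\dfrac{\pi\ii}2\Bigr)^m&\text{if $m$ is even and $\eps_1=\dots=\eps_m=1$,}\\[1ex]
0&\text{otherwise.}
\end{cases}
\end{align*}
\end{Thm}

\begin{proof}
In the strip $|\Re s|\le\frac12$, the matrices $L$ and $R$ are holomorphic, and
\[
f(s)=\bigl(L(s)R(s)\bigr)_{0,m}+\sum_{j=1}^m\frac{L(s)_{0,j-1}R(s)_{j,m}}{s-x_j}.
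\]
Let $f_j(s)=\lim_{M\to\infty}\sum_{|k|\le M}\eps^k/(k+s-x_j)$. This is the function $f$ in depth $1$, with sign $\eps$ and parameter $x_j$. Its only pole in the strip is at $x_j$, and is simple with residue $1$. Hence
\[
h(s)=f(s)-\sum_{j=1}^mL(x_j)_{0,j-1}R(x_j)_{j,m}\,f_j(s)
\]
is holomorphic in the strip. By \eqref{eq:f}, it satisfies $h(s+1)=\bar\eps h(s)$ and has finite limits at $\pm\ii\infty$. So $h$ is entire and bounded, and therefore constant.

This constant is the mean of the two limits of $h$. The two limits of $f_j$ are $\mp\pi\ii$ if $\eps=1$ and $0$ otherwise, so they cancel. Thus $h=(\cos\pi N)_{0,m}$. Now $(N^l)_{0,m}$ equals $1$ if $l=m$ and all $\eps_i=1$, and equals $0$ otherwise. So $2^{-m}h$ is the right-hand side of the theorem.

On the other hand, Lemma~\ref{lem:entries} shows that $f(-\frac12)=\sum_j(LA_0)(-\frac12)_{0,j}R(-\frac12)_{j,m}$ is $2^m$ times the first sum in the theorem. In depth $1$ this says $f_j(-\frac12)=2B^t(\eps\mid y_j)$. With the last two formulas of the lemma, we find that $2^{-m}h(-\frac12)$ is the left-hand side.
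\end{proof}

\section{Multiple zeta values in terms of multiple $t$-values}\label{sec:span}

All signs are now $1$. Let $\Lambda_n$ be the $\Z$-span of the convergent MZV's of weight $n$, with $\Lambda_0=\Z$. The stuffle product gives $\Lambda_n\Lambda_{n'}\subseteq\Lambda_{n+n'}$. Let $\mathcal I_n$ be the set of compositions of $n$ with all parts at least $2$. Products of non-commuting factors are taken with the index increasing from left to right.

\subsection{Removing the parts equal to 1}

The next result is from \cite{HMSW}, as is the strategy of finding a difference equation for a discretized iterated integral. We derive that equation by refactoring a quadratic polynomial, a device known from discrete integrable systems \cite{MV}.

\begin{Prop}[Hirose--Maesaka--Seki--Watanabe]\label{prop:drop}
The group $\Lambda_n$ is generated by the $\zeta(I)$ with $I\in\mathcal I_n$.
\end{Prop}

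\begin{proof}
In $\mathcal A=\R\langle\!\langle x,y\rangle\!\rangle$, define
\[
F_M(x,y)=\prod_{k=1}^{M-1}\Bigl(1-\frac y{M-k}\Bigr)^{-1}\Bigl(1-\frac xk\Bigr)^{-1},
\qquad F_1=1.
\]

\paragraph{\em The limit:} Let $w=w_1\cdots w_n=yx^{n_1-1}\cdots yx^{n_m-1}$ with $n_m>1$, and put $\phi_x(u)=1/u$ and $\phi_y(u)=1/(1-u)$. The coefficient of $w$ in $F_M$ is $M^{-n}\sum\prod_i\phi_{w_i}(u_i)$, where $u_i=k_i/M$. The sum runs over $0<k_1\le\dots\le k_n<M$, with $k_i<k_{i+1}$ whenever $w_iw_{i+1}=xy$. This is a Riemann sum for
\[
\int_{0<\tau_1<\dots<\tau_n<1}\ \prod_i\phi_{w_i}(\tau_i)\,d\tau_i=\zeta(n_1,\dots,n_m).
\]
Since $w_1=y$, $w_n=x$ and $u_1(1-u_n)\le u_i(1-u_i)$ for every $i$, we have
\[
\prod_i\phi_{w_i}(u_i)\le\frac{u_1(1-u_n)}{\prod_iu_i(1-u_i)}\le\prod_i\bigl(u_i(1-u_i)\bigr)^{-1+1/n}.
\]
Regard the sum as the integral of a step function on $(0,1)^n$, via $k_i=\lceil M\tau_i\rceil$. On its support $u_i(1-u_i)\ge\frac12\tau_i(1-\tau_i)$. By dominated convergence, the coefficient tends to $\zeta(n_1,\dots,n_m)$.

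\medskip
\paragraph{\em The recurrence:} Solving $Md=xy-yx+xd+dy+d^2$ degree by degree gives $d=\sum_{j\ge1}M^{-j}d_j$. Here $d_j\in\Z\langle x,y\rangle$ is homogeneous of degree $j+1$ and independent of $M$, and $d_1=xy-yx$. With $x'=x+d$ and $y'=y+d$, the equation for $d$ says exactly that
\begin{equation}\label{eq:swap}
(M-k-y)(k-x)=(k-x')(M-k-y')\qquad\text{for every scalar }k.
\end{equation}
Remove the two outermost factors from $F_{M+1}$. What remains is the product of the pairs $(1-\frac xk)^{-1}(1-\frac y{M-k})^{-1}$ for $0<k<M$, and \eqref{eq:swap} turns this into $F_M(x',y')$. Thus $F_{M+1}=\Theta_MF_M$, where
\[
\Theta_MF\coloneqq\Bigl(1-\frac yM\Bigr)^{-1}F(x',y')\Bigl(1-\frac xM\Bigr)^{-1}=F+\sum_{j\ge1}M^{-j}\theta_jF.
\]
The linear operator $\theta_j$ is independent of $M$, has integer coefficients, and raises degree by $j$.

Let $J=x\mathcal A+\mathcal Ay$. The cases $k=0$ and $k=M$ of \eqref{eq:swap} give
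\[
(M-y)^{-1}x'=x(M-y')^{-1},\qquad y'(M-x)^{-1}=(M-x')^{-1}y,
\]
so $\Theta_MJ\subseteq J$. The derivation sending both $x$ and $y$ to $d_1$ is $F\mapsto F(y-x)-(y-x)F$. Adding $yF+Fx$, we get $\theta_1F=xF+Fy\in J$. Induction on $M$ now yields
\[
F_M\equiv\sum_{r\ge0}\ \sum_{j_1,\dots,j_r\ge2}\zeta_{M-1}(j_1,\dots,j_r)\,\theta_{j_r}\cdots\theta_{j_1}(1)\pmod J.
\]
The word $w$ does not occur in $J$. Take its coefficient and let $M\to\infty$.
\end{proof}

\subsection{A congruence modulo 2}

Identity \eqref{eq:descent} below is a form of the descent formula of \cite{CHS}, proved there with iterated beta integrals. We use instead the binomial kernel familiar from proofs of the two-one formula \cite{HPT,Zh}.

\begin{Prop}[Congruence]\label{prop:cong}
If $I\in\mathcal I_n$, then $2^nt(I)-\zeta(I)\in2\Lambda_n$.
\end{Prop}

\begin{proof}
Work in $\R\langle\!\langle a,b\rangle\!\rangle$, where $a$ has weight $1$ and $b$ has weight $2$. For real $s\ge\frac12$, put
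\[
X(s)=\frac1{s^2}\Bigl(1-\frac as\Bigr)^{-1}b=\sum_{l\ge2}\frac{a^{l-2}b}{s^l},
\qquad
H(s)=\prod_{j\ge0}\bigl(1+X(s+j)\bigr).
\]
For $I=(n_1,\dots,n_m)\in\mathcal I_n$, the coefficient of $a^{n_1-2}b\cdots a^{n_m-2}b$ is $\zeta(I)$ in $H(1)$, and $2^nt(I)$ in $H(\frac12)$.

Define series $g_1,g_2,\dots$ recursively by
\begin{equation}\label{eq:g}
kg_k=2b-\frac{bg_k}k+a\Bigl(g_k+2\sum_{0<j<k}g_j\Bigr).
\end{equation}
They have no constant term. By induction on $l$, the coefficient in $g_k$ of a word of weight $l$ is twice an integer combination, independent of $k$, of sums
\[
\sum_{0<k_1<\dots<k_r=k}k_1^{-l_1}\cdots k_r^{-l_r},\qquad l_i\ge1,\quad l_1+\dots+l_r=l-1.
\]
So this coefficient is $O(k^{-1}\log^lk)$, and the corresponding coefficient of $\sum_kg_k/k$ lies in $2\Lambda_l$.

Now let
\[
C_k(s)=\prod_{j=1}^k\frac{j-s}{j+s-1},
\qquad
K(s)=1+\sum_{k\ge1}\frac{g_k}k\,C_k(s).
\]
We have $|C_k(s)|\le1$, and $C_k(s)\to(-1)^k$ as $s\to\infty$. So $K(s)$ converges coefficientwise and has a limit $K(\infty)$. Also $K(1)=1$ and $K(\frac12)=1+\sum_kg_k/k$.

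Fix $s$ and write $c_k=C_k(s+1)$, with $c_0=1$. Directly from the definition,
\[
C_k(s)=\Bigl(1-\frac{k^2}{s^2}\Bigr)c_k,
\qquad
s(c_k+c_{k+1})=kc_k-(k+1)c_{k+1}.
\]
The first identity gives $c_k=O(k^{-2})$, so all the sums below converge absolutely. Summing the second gives
\[
\frac ks\,c_k=c_k+2\sum_{j>k}c_j\quad(k\ge0),\qquad\text{and in particular}\qquad-2\sum_{j\ge1}c_j=1.
\]
Using these identities and \eqref{eq:g}, we compute
\begin{align*}
s^2\Bigl(1-\frac as\Bigr)\bigl(K(s)-K(s+1)\bigr)
&=-\Bigl(1-\frac as\Bigr)\sum_{k\ge1}kg_kc_k\\
&=\sum_{k\ge1}c_k\Bigl(-kg_k+a\Bigl(g_k+2\sum_{0<j<k}g_j\Bigr)\Bigr)\\
&=b\sum_{k\ge1}c_k\Bigl(\frac{g_k}k-2\Bigr)=bK(s+1).
\end{align*}
That is, $K(s)=(1+X(s))K(s+1)$, and iterating gives $K(s)=H(s)K(\infty)$. At $s=1$ this says $K(\infty)=H(1)^{-1}$. At $s=\frac12$ it therefore says
\begin{equation}\label{eq:descent}
H(\tfrac12)=\Bigl(1+\sum_{k\ge1}\frac{g_k}k\Bigr)H(1).
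\end{equation}
Comparing coefficients proves the proposition.
\end{proof}

\begin{Eg}
In Proposition~\ref{prop:drop} we have $\theta_3(1)\equiv y^2x+yx^2\pmod J$, whence $\zeta(1,2)=\zeta(3)$. In Proposition~\ref{prop:cong},
\[
\sum_kg_k/k=2\zeta(2)\,b+\bigl(2\zeta(3)+4\zeta(1,2)\bigr)ab+\cdots,
\]
so \eqref{eq:descent} recovers $4t(2)=3\zeta(2)$ and $8t(3)=7\zeta(3)$.
\end{Eg}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
By the two propositions, there is a square integer matrix $U$, indexed by $\mathcal I_n$, such that
\[
\bigl(2^nt(I)\bigr)_{I\in\mathcal I_n}=(1+2U)\bigl(\zeta(I)\bigr)_{I\in\mathcal I_n}.
\]
The determinant of $1+2U$ is odd, so this matrix is invertible over $\Q$. Hence each $\zeta(I)$ with $I\in\mathcal I_n$ has the required form. By Proposition~\ref{prop:drop}, so does every MZV of weight $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
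Let $I=(n_1,\dots,n_m)$. If $m=1$, the claim is trivial for odd $n$, while for even $n\ge4$ Euler's evaluation gives $t(n)\in\Q\,t(2)^{n/2}$.

For $m\ge2$, take the coefficient of $y_1^{n_1-1}\cdots y_m^{n_m-1}$ in Theorem~\ref{thm:gs}, with all signs $1$. In the first sum, the terms $j=0$ and $j=m$ give $t(I)+(-1)^nt(\bar I)$, and the other terms give products of M$t$V's.

Since $B^t(1\mid y)=2\sum_{k\ge1}t(2k)y^{2k-1}$, the second sum gives a rational combination of terms $t(2k)\zeta(I')\zeta(I'')$. Here $I'$ and $I''$ have total weight $n-2k$ and total depth $m-1\ge1$. So $\zeta(I')\zeta(I'')$ is a rational combination of convergent MZV's of weight $n-2k>0$. By Theorem~\ref{thm:span}, it is a rational combination of M$t$V's of that weight.

The right-hand side contributes only when $I=(1,\dots,1)$ and $n\ge4$ is even. It is then a rational multiple of $t(2)^{n/2}$, which is again a combination of products.
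\end{proof}

\begin{Rem}
Theorem~\ref{thm:gs} holds for all signs, but we have converted its zeta factors into $t$-values only for trivial signs, which is what Theorem~\ref{thm:sym} requires. The corollary on alternating M$t$V's in \cite{CH} follows from Theorem~\ref{thm:gs} as it does there, by a further motivic theorem of Charlton that we do not reprove.
\end{Rem}

\end{document}
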